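\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Higher weight spectra of Veronese codes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
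\subjclass[2020]{94B27, 05B35, 11E04, 14G15}

\begin{abstract}
Johnsen and Verdure found the higher weight spectra of the code of plane conics over $\Fq$, and these are given by polynomials in $q$. For the code of forms of any degree on a projective space of any dimension, we decide exactly which spectra are polynomial, and we give formulas for them. We also determine the second spectrum of the code of quadrics in every dimension and over every finite field. Beyond the plane it is not polynomial, and we express it through double covers of the projective line.
\end{abstract}
\maketitle

\section{Introduction}

The Veronese code, or projective Reed--Muller code, $C_q(d,m)$ is obtained by evaluating the forms of degree $d$ at the points of $\PP^m(\Fq)$. Its $r$-th weight spectrum counts the $r$-dimensional spaces of forms according to their number of rational common zeros. Johnsen and Verdure computed all spectra of $C_q(2,2)$ in \cite{JV1} and of $C_2(2,3)$ in \cite{JV2}. Kaipa and Pradhan \cite{KP} treated $C_3(2,3)$, and affine plane conics are treated in \cite{GJLP}. Building on ideas of Elkies \cite{El}, Kaplan \cite{Ka} studied point counts on varieties of small dimension by means of codes, and Kaplan and Matei \cite{KM} counted pairs of plane cubics by their rational intersection points.

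In this article $m$ is arbitrary. Write $k$ for the dimension of the code. We show that formulas like those of \cite{JV1} exist precisely when $k-r$ is at most $7$ for $d=2$, at most $8$ for $d=3$, and at most $3d-2$ for $d\ge4$, and in the classical case $(d,r)=(2,1)$. For quadrics we go beyond this range at both ends, and determine the spectra with $r=2$ and $r=k-8$ for all $m$ and $q$. The case $r=2$ is the exact distribution of the number of rational points on an intersection of two quadrics, with no restriction on singularities or characteristic. For quadrics and $3\le r\le k-9$ we prove that there is no polynomial formula, but we do not give a formula of another kind.

For large $r$ we count point sets by their rank, as in \cite{JP,KP}, and reduce the count to supports of dual subcodes, in the spirit of \cite{El,KM}. For $r=2$ we sum over all isometry classes of pencils, which leads to Euler products on $\PP^1$. The local sums resemble those in the Cohen--Lenstra heuristics for groups with pairings \cite{CK,Dl}. The link between a smooth intersection of two quadrics and a hyperelliptic curve is classical \cite{Re}.

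\section{Definitions and notation}

Let $d,m\ge2$, and let $q\ge d$ be a prime power. Then $C_q(d,m)$ has length $n=|\PP^m(\Fq)|$ and dimension $k=\binom{m+d}{d}$. Gaussian binomial coefficients $\gb ab$ have base $q$ unless another is indicated, and $[v^i]F$ is the coefficient of $v^i$ in $F$.

\begin{definition}
Let $A_w^{(r)}$ be the number of $r$-dimensional subcodes of $C_q(d,m)$ whose support has $w$ elements, and put $W_r(Z)=\sum_wA_w^{(r)}Z^w$. For fixed $d,m,r$, we call $W_r$ \emph{polynomial} if there are finitely many $a_i,w_i\in\mathbb Q[x]$ with $W_r(Z)=\sum_ia_i(q)Z^{w_i(q)}$ for all $q\ge d$.
\end{definition}

For $d=2$ the first spectrum is known to be polynomial \cite[\S2]{KP}. Namely,
\[
A^{(1)}_{q^m\mp q^{m-j}}=\frac12\gb{m+1}{2j}q^{j^2}(q^j\pm1)\prod_{i=1}^{j-1}(q^{2i+1}-1)\qquad(2\le2j\le m+1),
\]
and all other quadrics have weight $q^m$.

\subsection{Ranks and cycles}

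The \emph{rank} $\rho(X)$ of $X\subset\PP^m$ is the number of independent conditions that $X$ imposes on forms of degree $d$. It defines a matroid on $\PP^m(\Fq)$. A \emph{cycle} is a union of circuits. Equivalently, it is a set with no \emph{coloop}, that is, no point whose removal lowers the rank. For $\Omega\subset\PP^m(\Fq)$ put
\[
G(\Omega)=(1+yv)^{-|\Omega|}\sum_{X\subset\Omega}y^{|X|}v^{\rho(X)}\in\mathbb Z[y][[v]],\qquad G_m=G(\PP^m(\Fq)).
\]
Exactly $\gb{k-\rho(X)}r$ subcodes of dimension $r$ vanish on $X$, so
\begin{equation}\label{conv}
\sum_wA_w^{(r)}(1+y)^{n-w}=\sum_{i=0}^{k-r}\gb{k-i}{r}\,[v^i]\,(1+yv)^nG_m .
\end{equation}
Thus $G_m$ modulo $v^{k-r+1}$ gives $W_r$.

\begin{lemma}\label{cyc}
There are series $\gamma(Y)=y^{|Y|}v^{\rho(Y)}+O(v^{\rho(Y)+1})$, depending only on the cycle $Y$, such that $G(\Omega)$ is the sum of $\gamma(Y)$ over all cycles $Y\subset\Omega$.
\end{lemma}
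\begin{proof}
For any $Y$ put $\gamma(Y)=\bigl(\frac{yv}{1+yv}\bigr)^{|Y|}\sum_{X\subset Y}(-1)^{|Y\setminus X|}v^{\rho(X)-|X|}$. By the binomial theorem, $\sum_{Y\subset\Omega}\gamma(Y)=G(\Omega)$. If $Y$ has a coloop, the terms of $\gamma(Y)$ cancel in pairs. If not, $|X|-\rho(X)<|Y|-\rho(Y)$ for every proper subset $X$.
\end{proof}

We will use two known results.

\begin{theorem}\label{known}
{\rm(a) (Couvreur \cite[Theorems 3.5 and 3.8]{Co})} The circuits with at most $3d$ points are the sets of $d+2$ collinear points, the sets of $2d+2$ points on a conic with no $d+2$ collinear, and, for $d\ge3$, the sets of $3d$ points that are complete intersections of a plane cubic and a curve of degree $d$ in its plane.

{\rm(b) (Mirandola and Z\'emor \cite[\S3]{MZ})} For $d=2$, a set which spans a $\PP^a$ and whose matroid is connected has rank at least $2a+1$.
\end{theorem}

Part (b) is Kneser's theorem for codes, applied to the square of the code of linear forms.

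\subsection{Pairs of forms}

Let $Q$ be a quadratic form in $\nu$ variables, and let $c=c(Q)$ be the corank of its polar form. Then $Q$ has weight $q^{\nu-1}-\varepsilon(Q)q^{(\nu+c)/2-1}$, with $\varepsilon(Q)\in\{0,\pm1\}$. For odd $q$, we have $\varepsilon(Q)=0$ exactly when $\nu-c$ is odd.

A \emph{polar pair} is a pair $(B_1,B_2)$ of bilinear forms on one space, symmetric for odd $q$ and alternating for even $q$. It is \emph{regular} if $\det(aB_1+bB_2)$ is a nonzero polynomial in $a,b$. The \emph{Kronecker block} of index $e\ge0$ is the following pair on $L\oplus L'$. The spaces $L^*$ and $L'$ consist of the forms in $X_0,X_1$ of degrees $e$ and $e-1$, both $L$ and $L'$ are totally isotropic, and $(aB_1+bB_2)(x,y)=x((aX_0+bX_1)y)$ for $x\in L$, $y\in L'$.

\begin{theorem}[see \cite{Sc,Wa}]\label{class}
A polar pair is an orthogonal sum of Kronecker blocks and a regular pair, all unique up to isometry. A regular pair is canonically an orthogonal sum of primary parts, indexed by the closed points $P$ of $\PP^1$. Choose the basis of the pencil so that $\tau=X_1/X_0$ is regular at $P$. A $P$-primary pair is then a finite $\cO_P$-module with a perfect symmetric (for even $q$, alternating) pairing into $\Fq(\tau)/\cO_P$, where
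\[
(aB_1+bB_2)(x,y)=\operatorname{Tr}\Res_P\,(a+b\tau)\langle x,y\rangle\,d\tau .
\]
It is an orthogonal sum of free $\cO_P/P^i$-modules, $i\ge1$, and is classified by the nondegenerate forms $V_i$ which these induce over the residue field.
\end{theorem}

For each $\lambda\in\PP^1(\Fq)$ we fix a linear form $\ell_\lambda=a_\lambda X_0+b_\lambda X_1$ vanishing at $\lambda$. We evaluate binary forms at $\lambda$ using the vector $(b_\lambda,-a_\lambda)$, and write $Q_\lambda=a_\lambda Q_1+b_\lambda Q_2$.

\subsection{Power series and double covers}

Put $z=1/q$, $(x;p)_j=\prod_{0\le i<j}(1-xp^i)$, $\an j=(z^2;z^2)_j$ and $\zeta(u)=1/((1-u)(1-qu))$. Let
\[
b_j(x)=\frac{x^jz^{2j(j-1)}}{\an j\,(x;z^2)_j},\qquad \pi_j(x)=(x;z^2)_\infty\,b_j(x),\qquad b_{-1}=0 .
\]
We need the identities
\begin{gather}
x^jz^{2j(j-1)}\sum_{i\le j}\frac{b_i(x)}{\an{j-i}}=b_j(x),\qquad\sum_j\pi_j(x)=1,\label{I1}\\
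\sum_{i\le j}\frac{z^{2i}b_i-z^{2i-2}b_{i-1}}{\an{j-i}}=z^{2j}\sum_{i\le j}\frac{b_i}{\an{j-i}},\label{I2}\\
\prod_P(x^{\deg P};z^{2\deg P})_\infty=(qx;z)_\infty .\label{I3}
\end{gather}
Those in \eqref{I1} are limiting cases of the $q$-Chu--Vandermonde sum \cite{GR}. Identity \eqref{I2} follows by comparing the coefficients of $b_i$, and \eqref{I3} from the Euler product of $\zeta$.

\begin{definition}
For $g\ge0$, let $(h,f)$ run over the pairs of binary forms of degrees $g$ and $2g$ such that $\xi^2+h\xi+f$ is not a square in $\Fq[\xi,X_0,X_1]$. Let $1+\delta_\lambda$ be the number of roots of $\xi^2+h(\lambda)\xi+f(\lambda)$ in $\Fq$, and put
\[
H_g(x_{-1},x_0,x_1)=\frac1{(q-1)q^{g+1}}\sum_{(h,f)}\ \prod_{\lambda\in\PP^1(\Fq)}x_{\delta_\lambda}.
\]
\end{definition}

For odd $q$, the polynomial $(q-1)H_g+x_0^{q+1}$ is the quadratic residue weight enumerator \cite{KPe} of the binary forms of degree $2g$. For every $q$ and $g\ge q$, interpolation shows that it equals $q^{2g-q}\bigl(x_0+\frac{q-1}2(x_1+x_{-1})\bigr)^{q+1}$.

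\section{Main theorems}

\begin{theorem}\label{T1}
Let $d,m\ge2$ and $1\le r\le k$. The spectrum $W_r$ of $C_q(d,m)$ is polynomial if and only if one of the following holds:
\begin{itemize}
\item $d=2$, and $r=1$ or $k-r\le7$;
\item $d=3$ and $k-r\le8$;
\item $d\ge4$ and $k-r\le3d-2$.
\end{itemize}
In the other cases no polynomial formula exists, even if finitely many characteristics are excluded.
\end{theorem}

To state the formulas, put
\begin{align*}
\Gamma_e&=(1+yv)^{-q-1}\sum_j\binom{q+1}jy^jv^{\min(j,e+1)}-1,\\
\Gamma_\times&=(1+yv)^{-2q-1}\sum_{a,b}\sum_{i=0}^1\binom qa\binom qby^{a+b+i}v^{\min(a+b+i,\,a+d+1,\,b+d+1,\,2d+1)}-1-2\Gamma_d,\\
\Psi&=(q^5-q^2)\Gamma_{2d}+\binom{q^2+q+1}2\Gamma_\times,\\
\Phi_m&=1+\gb{m+1}2\Gamma_d+\gb{m+1}3\Psi+\frac{q^4}2\gb42\gb{m+1}4\Gamma_d^2 .
\end{align*}
Let $\theta_d$ be the number of sets of $3d$ points of $\PP^2(\Fq)$ that are complete intersections of type $(3,d)$. By \cite[Theorem 1]{KM},
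\[
\theta_3=\tfrac1{9!}\,q^4(q^3-1)(q^2-1)(q-2)(q^6+2q^5-73q^4+344q^3-838q^2+1754q-2030).
\]
Put $\Lambda_j(a)=\sum_{i\ge j}\binom aiy^i$. Let $\kappa(y)$ be obtained from
\begin{multline}\label{kappa}
\frac{|PGL_4|}{|PGL_2|}\Lambda_8(q+1)+\gb41q^2(q+1)(q^5-q^2)(1+y)\Lambda_5(q)\Lambda_3(q)\\
+\gb41\frac{q^3(q+1)(q^2+q+1)}6(1+y)\Lambda_3(q)^3\\
+\gb42\frac{q^4(q+1)^2}2(1+y)^2\Lambda_3(q)^2\Lambda_2(q-1)
\end{multline}
by replacing the coefficient of $y^8$ with
\begin{equation}\label{octad}
\frac{|PGL_4|}{8!}\,(q^6+q^5+q^4-26q^3-62q^2+323q-272).
\end{equation}

\begin{theorem}\label{T2}
The spectra with $k-r\le3d-1$ for $d\ge3$, and with $k-r\le8$ for $d=2$, are given by \eqref{conv} and the following congruences.

{\rm(a)} If $d\ge3$, then $G_m\equiv\Phi_m+\gb{m+1}3\theta_d\,y^{3d}v^{3d-1}\pmod{v^{3d}}$.

{\rm(b)} Let $d=2$, $n_2=q^2+q+1$ and $g_i=[v^i](1+yv)^{n_2}\Phi_2$. Then
\[
(1+yv)^{n_2}G_2=(1+y)^{n_2}v^6+\sum_{i\le5}g_i\,(v^i-v^6),
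\]
and modulo $v^9$,
\[
G_m\equiv\Phi_m+\gb{m+1}3(G_2-\Phi_2)+\gb{m+1}4(\kappa v^7+\kappa'v^8)+q^6\gb52\gb{m+1}5\Gamma_2\Psi .
\]
Here $\kappa'(y)$ is independent of $m$ and is needed only for $k-r=8$. It is found from Theorem \ref{T3} by taking $m=3$, $r=2$ in \eqref{conv}, where it has coefficient $1$.
\end{theorem}

For sequences $(\alpha_c)$ and $(\beta_c)$ put
\[
\cA_s(x)=\sum_j\pi_j(x)\alpha_{s+2j},\quad
\cA'_s(x)=\sum_jz^{2j}\pi_j(x)\alpha_{s+2j},\quad
\cB_s(x)=\sum_jz^j\pi_j(x)\beta_{s+2j}.
\]

\begin{theorem}\label{T3}
Let $d=2$, let $q$ be any prime power, and let $\nu=m+1$. For $c\equiv\nu\pmod 2$ define $\alpha_c,\beta_c$ by $1+\alpha_c\pm\beta_c=Z^{\mp q^{(\nu+c)/2-2}}$. Then
\begin{multline*}
1+(q^2-1)W_1(Z)+(q^2-1)(q^2-q)W_2(Z)\\
=|GL_\nu|\,Z^{(q+1)q^{\nu-2}}\sum_{s=0}^\nu\frac{z^{s\nu}}{(z;z)_s}\,[u^{\nu-s}]\,\frac{R_s(u)}{(q^{s+1}u^2;z)_\infty}.
\end{multline*}
Here, for even $\nu-s$,
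\begin{align*}
R_s={}&(1-qu^2)\sum_{g\ge0}u^{2g}H_g\bigl(1+\cA_s-\cB_s,\ 1+\cA_s-\cA'_s,\ 1+\cA_s+\cB_s\bigr)\Big|_{x=zu^2}\\
&+\tfrac12\bigl(1+\cA'_s(u^2)+\cB_s(u^2)\bigr)^{q+1}-\tfrac12\bigl(1+\cA'_s(u^2)-\cB_s(u^2)\bigr)^{q+1},
\end{align*}
and for odd $\nu-s$,
\[
R_s=\frac{\bigl(1+u\cA'_{s+1}(zu^2)\bigr)^{q+1}}{1-u}+\bigl(1+u\cB_{s+1}(z^2u^2)+u^2\cA'_{s+1}(z^2u^2)\bigr)^{q+1}.
\]
\end{theorem}

\begin{remark}
Only terms with $2g\le\nu$ and $2j\le\nu$ contribute. For fixed $q$, the polynomials $H_0,\dots,H_{q-1}$ suffice to make the formula explicit for all $m$. As checks, $m=2$ gives $A^{(2)}_{q^2+q+1}=(3q^8+q^6-3q^5-q^3)/8$, as in \cite{JV1}, and $m=q=3$ gives $A^{(2)}_{28}=189540$ and $A^{(2)}_{40}=881361$, as in \cite{KP}.
\end{remark}

We first classify the cycles of small rank, which gives Theorem \ref{T2}. Elliptic curves then supply the negative half of Theorem \ref{T1}. Theorem \ref{T3} is deduced from a finer count, Proposition \ref{key}. We prove that for odd $q$ at the end of this section, and for even $q$ in Section \ref{even}.

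\subsection{Cycles of small rank}

\begin{lemma}\label{small}
A cycle $Y$ of rank less than $3d$ lies on a rational line, on a smooth conic, or on two rational lines, or else $d\ge3$ and $Y$ is a plane complete intersection of type $(3,d)$.
\end{lemma}
\begin{proof}
Every circuit in $Y$ is listed in Theorem \ref{known}(a). A circuit of the third kind has rank $3d-1$ and is cut out by forms of degree $d$, so if one occurs it equals $Y$. A circuit of the first two kinds has the same rank as the line or conic carrying it, and the components of that curve are defined over $\Fq$. So if only these kinds occur, the union of their curves contains $Y$ and has rank $\rho(Y)$. A general hyperplane section shows that a reduced curve of degree at least $3$ has rank at least $\sum_{i=0}^d\min(i+1,3)=3d$. Hence the union has degree at most $2$.
\end{proof}

\begin{lemma}\label{span}
Let $d=2$. A cycle of rank at most $8$ lies in a $\PP^3$, or is the union of a collinear cycle and a planar cycle of rank $5$ which together span a $\PP^4$. A cycle of rank at most $6$ which spans $\PP^3$ lies on two skew lines.
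\end{lemma}
\begin{proof}
Each connected component of a cycle contains a circuit, so has rank at least $3$. By Theorem \ref{known}(b), a component is collinear, and so of rank $3$, if its rank is at most $4$. It is planar if its rank is at most $6$, and lies in a $\PP^3$ if its rank is at most $8$. A disconnected cycle of rank at most $8$ therefore has components of ranks $(3,3)$ or $(3,5)$.
\end{proof}

\begin{proposition}\label{seven}
For $d=2$, the sum of $y^{|Y|}$ over the cycles of rank $7$ spanning $\PP^3$ is $\kappa(y)$.
\end{proposition}
\begin{proof}
First let $|Y|\ge9$. Let $B$ be the geometric base locus of the net of quadrics through $Y$. It has rank $7$, and contains a curve by B\'ezout's theorem. It contains no plane, since it would then be a plane and at most one more point, and $Y$ would be planar or have a coloop. An irreducible nonplanar curve on three independent quadrics is a twisted cubic, and is then all of $B$. Otherwise the irreducible curves in $B$ are lines and conics.

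Suppose that these curves are pairwise skew lines. If there are two, any further point of $B$ lies on a transversal contained in $B$. So there is no further point, and $\rho(B)=6$, which is false. If there is one line $L$, the quadrics through $L$ embed the blow-up along $L$ as a threefold of degree $4$, so $|B\setminus L|\le4$. As $\rho(L)=3$, the points of $Y\setminus L$ are coloops, which is also false.

So, unless it is a twisted cubic, $B$ contains a reduced conic $C$ in a plane $\{\ell=0\}$. The net contains independent forms $\ell\ell_1,\ell\ell_2$, whence $B\subset C\cup L$ with $L=\{\ell_1=\ell_2=0\}$. The cycle $Y$ has at least three points off the plane, since one or two would be coloops. Thus $B=C\cup L$, and $L$ meets $C$.

Hence $B$ is a twisted cubic, a smooth conic with a line, three concurrent lines, or a chain of three lines. Omitting a component lowers the rank. So each component contains a point of $Y$ lying on no other, and is defined over $\Fq$. The quadrics restrict on $B$ to all tuples of binary forms that agree at the singular points. It follows that a subset of $B(\Fq)$ is a cycle of rank $7$ exactly when its numbers of nonsingular points on the components are at least $8$, $(5,3)$, $(3,3,3)$ and $(3,2,3)$, respectively. Multiplying by the number of curves of each type gives \eqref{kappa}.

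Now let $|Y|=8$. Consider pairs $(c,U)$, where $c\in(\Fq^*)^{2j}$ and $U\subset\Fq^{2j}$ is self-dual for $\sum c_ix_ix'_i$. There are $(q-1)^{2j}S_j$ of them, with $S_j=\prod_{i=1}^{j-1}(q^i+1)$. Indeed, for odd $q$ half of the $c$ admit $2S_j$ spaces $U$ and the others none, and for even $q$ every $c$ admits $S_j$ (see \cite{Pl}). Each pair is uniquely a direct sum of indecomposable pairs on disjoint sets of coordinates. If $(q-1)^{2j}I_j$ counts the indecomposable pairs, then
\begin{gather*}
I_1=1,\qquad S_2=I_2+3,\qquad S_3=I_3+15I_2+15,\\
S_4=I_4+28I_3+35I_2^2+210I_2+105 .
\end{gather*}
So $I_4$ is the sextic in \eqref{octad}.

A word of weight $2$ in $U$ splits off. Hence the columns of a generator matrix of an indecomposable $U\subset\Fq^8$ are eight distinct points spanning $\PP^3$. They form a cycle, since $c$ is a relation of full support among the conditions they impose on quadrics. Its rank is $7$, since otherwise $U$ would decompose by Lemma \ref{span}. Conversely, a spanning cycle of size $8$ and rank $7$ has one relation up to scalars, and this has full support, so it gives an indecomposable pair. Each ordered cycle arises from $(q-1)^9$ choices of the matrix and of $c$. So there are $|GL_4|I_4/(q-1)$ ordered cycles.
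\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply Lemma \ref{cyc}. The nonempty cycles on a line contribute $\Gamma_d$, and those on a smooth conic $\Gamma_{2d}$. The noncollinear cycles on two meeting lines contribute $\Gamma_\times$, and those on two skew lines $\Gamma_d^2$. Each of these cycles determines its curve, so with the empty set they contribute $\Phi_m$. Lemma \ref{small} now gives (a), and gives $G_2\equiv\Phi_2\pmod{v^6}$ for $d=2$. The formula for $G_2$ follows because plane sets have rank at most $6$. The planar cycles not yet counted contribute $G_2-\Phi_2$ for each plane. Lemma \ref{span} and Proposition \ref{seven} give the other terms, with $\kappa'$ enumerating the cycles of rank $8$ that span $\PP^3$.
\end{proof}

\subsection{Spectra that are not polynomial}

The next result agrees with an expectation stated in \cite[Remark 2]{KM}.

\begin{proposition}\label{theta}
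For $d\ge4$, the number $\theta_d$ is not a polynomial in $q$, even if finitely many characteristics are excluded.
\end{proposition}
\begin{proof}
The pairs consisting of a plane cubic $f$ and a nonzero form of degree $d$ modulo $f$, both up to scalars, form a projective bundle over $\PP^9_{\mathbb Z}$. Over the open set where the two curves meet transversally, let $\Theta$ be the finite \'etale cover that orders the intersection points. Then $|\Theta(\Fq)|=(3d)!\,\theta_d$, and $\Theta_{\mathbb C}$ has pure dimension, say $D$. By a theorem of Katz \cite{Kz}, if this count is a polynomial $p(q)$ outside finitely many characteristics, then the Hodge--Deligne polynomial of $\Theta_{\mathbb C}$ is $p(xy)$.

Varieties of dimension less than $D$ contribute no multiple of $x^D$ to a Hodge--Deligne polynomial. So the coefficient of $x^Dy^{D-11}$ is $-\sum_ih^{11,0}(\Theta_i)$, where the $\Theta_i$ are smooth projective models of the components of $\Theta_{\mathbb C}$.

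Given $3d$ distinct points on a curve of genus one, choose a $d$-th root of the line bundle of their sum. It embeds the curve as a plane cubic on which the points are cut out by a form of degree $d$. Hence some $\Theta_i$ dominates the moduli space $M_{1,11}$. The cusp form of weight $12$ gives a nonzero holomorphic $11$-form on a smooth projective model of $M_{1,11}$ (see \cite{De}), and its pullback is nonzero. So the coefficient above is not zero, and the Hodge--Deligne polynomial is not a polynomial in $xy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Each $\Lambda_j(a)$ is $(1+y)^a$ minus $j$ terms that are polynomial in $a$ and $y$. So $\kappa$, and the coefficient of each $v^i$ in $\Gamma_e$, $\Gamma_\times$ and (for $d=2$) $G_2$, are finite sums $\sum a_j(q)(1+y)^{e_j(q)}$ with polynomials $a_j,e_j$. Together with Theorem \ref{T2} and the formulas for $\theta_3$ and $A_w^{(1)}$, this shows that the listed spectra are polynomial.

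Let $d\ge4$ and $k-r=3d-1$. If $W_r$ were polynomial, the coefficient of $y^{3d}$ in \eqref{conv} would make $\gb{m+1}3\theta_d$ a polynomial in $q$. A rational function with integer values at infinitely many integers is a polynomial, so this contradicts Proposition \ref{theta}.

In the remaining cases we show that the number of distinct weights is unbounded as $q$ runs over the primes. By Deuring's theorem, every integer within $2\sqrt q$ of $q+1$ is the number of points of an elliptic curve $X$ over the prime field $\Fq$.

If $d=2$ and $2\le r\le k-8$, then $m\ge3$. Embed $X$ as a quartic in $\PP^3\subset\PP^m$. The forms vanishing on $X$ make up a space of dimension $k-8$. Take a basis beginning with the two equations of $X$ in $\PP^3$, followed by $x_4^2,\dots,x_m^2$. The first $r$ elements define a cone over $X$ whose vertex, possibly empty, depends only on $m$ and $r$. So their weight determines $|X(\Fq)|$.

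If $d\ge3$ and $r\le k-3d$, embed $X$ as a plane cubic $f=0$. The forms vanishing on $X$ make up a space of dimension $k-3d$. Begin a basis with $fx_0^{d-3},fx_1^{d-3},fx_2^{d-3}$ (just $f$ if $d=3$), followed by $x_3^d,\dots,x_m^d$. The first $r$ elements define a cone over the union of $X$ and a fixed line, point or empty set. This set meets $X$ in at most three points, so each weight arises from at most four values of $|X(\Fq)|$.
\end{proof}

\subsection{Pencils of quadrics}

From now on $\alpha_c,\beta_c$ are indeterminates. Fix disjoint sets $S,T\subset\PP^1(\Fq)$, put $N=|S|+2|T|$, and let
\[
F=\sum_{\nu\ge0}\frac{t^\nu}{|GL_\nu|}\sum_{(Q_1,Q_2)}\ \prod_{\lambda\in S}\varepsilon(Q_\lambda)\beta_{c(Q_\lambda)}\prod_{\lambda\in T}\varepsilon(Q_\lambda)^2\alpha_{c(Q_\lambda)},
\]
where the inner sum runs over all pairs of quadratic forms in $\nu$ variables. Put
\[
K_s(t)=\frac{t^s}{|GL_s|\,(z^{s-1}t^2;z)_s}.
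\]

\begin{proposition}\label{key}
We have $F=\sum_{s\ge0}K_s(t)F_s(z^st)$, where for even $|S|$
\begin{multline}\label{Fe}
(u^2;z)_\infty F_s(u)=\sum_{g\ge0}\frac{u^{2g}}{(q-1)q^{g+1}}\sum_{(h,f)}\prod_{\lambda\in S}\delta_\lambda\cB_s\prod_{\lambda\in T}\bigl(\cA_s-\one_{\delta_\lambda=0}\cA'_s\bigr)\Big|_{x=zu^2}\\
+\one_{S=\emptyset}\,\bigl(u^{|T|}\zeta(u)\bigr)_{\rm odd}\,\cA'_{s+1}(zu^2)^{|T|},
\end{multline}
the subscript denoting the odd part, and for odd $|S|$
\begin{equation}\label{Fo}
(qu^2;z)_\infty F_s(u)=\cB_s(u^2)^{|S|}\cA'_s(u^2)^{|T|}+u^N\cB_{s+1}(z^2u^2)^{|S|}\cA'_{s+1}(z^2u^2)^{|T|}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
A point in the support of $(Q_1,Q_2)$ is a zero of exactly one $Q_\lambda$. So the size $w$ of the support is $1/q$ times the sum of the weights of the $Q_\lambda$. With the given values of $\alpha_c,\beta_c$, this says
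\[
Z^w=Z^{(q+1)q^{\nu-2}}\prod_\lambda\bigl(1+\varepsilon(Q_\lambda)\beta_{c(Q_\lambda)}+\varepsilon(Q_\lambda)^2\alpha_{c(Q_\lambda)}\bigr).
\]
The left side of the theorem is the sum of $Z^w$ over all pairs. Expand the product and sum Proposition \ref{key} over all $S,T$. In the sum over $(h,f)$ we may allow odd $|S|$ too, since a quadratic twist changes the sign of every $\delta_\lambda$. This produces $R_s(u)/(qu^2;z)_\infty$ in degrees congruent to $\nu-s$ modulo $2$. Finally, $K_s(q^su)=u^s/((z;z)_s(q^{s+1}u^2;z)_s)$.
\end{proof}

The sum $F$ can be taken over isometry classes, each weighted by $1/|\Aut|$. In the next lemma the upper signs refer to odd $q$ and the lower signs to even $q$. Local formulas are written for rational $P$. For other $P$, replace $q,z,u$ by their $\deg P$-th powers.

\begin{lemma}\label{aut}
{\rm(a)} Let a polar pair have Kronecker indices $e_1,\dots,e_s$ and regular part $R$. Put $e=\sum e_i$ and $E=\bigoplus\cO_{\PP^1}(-e_i)$. The pair has $|\Aut E|\,|\Aut R|\,q^{s\dim R+(s\mp1)e}$ automorphisms.

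{\rm(b)} For a primary pair, put $m_i=\dim V_i$ and $c_i=\sum_{j\ge i}m_j$. Then
\[
\frac1{|\Aut|}=\prod_iz^{c_i(c_i\mp1)/2}\,\frac{q^{m_i(m_i\mp1)/2}}{|\Aut V_i|}.
\]

{\rm(c)} Summing over the bundles $E$ of rank $s$ in {\rm(a)}, we have
\[
t^s\sum_E\frac{(z^{s-1}t^2)^e}{|\Aut E|}=K_s(t).
\]
\end{lemma}
\begin{proof}
(a) Write the space as $L\oplus R\oplus L'$, with $L^*=H^0(E^\vee)$ and $L'=H^0(E^\vee(-1))$. The coefficients of the polynomial kernel vectors of the pencil span $L$. So automorphisms preserve $L$ and $L^\perp=L\oplus R$, and they map onto $\Aut E\times\Aut R$. An element of the kernel is $1+f+f'+f''$, where $f:R\to L$, $f':L'\to R$ and $f'':L'\to L$ satisfy
\[
B_j(f'y,x)+B_j(y,fx)=0,\qquad B_j(f''y,y')+B_j(y,f''y')=-B_j(f'y,f'y')
\]
for $j=1,2$, $x\in R$ and $y,y'\in L'$.

The group $\Ext^1$ from the preprojective Kronecker module $L'\rightrightarrows L^*$ to a regular or preinjective one vanishes \cite[\S3.2]{Ri}. Applied to $R\rightrightarrows R^*$, this says that the first system has independent equations. Applied to $L\rightrightarrows L'^*$, it says that every pair of bilinear forms on $L'$ is $C_j(y,y')=B_j(gy,y')+B_j(y,g'y')$ for some $g,g':L'\to L$. With $f''=g+g'$ the second left side becomes $C_j+C_j^{\mathsf T}$, which is an arbitrary polar pair. Since $\dim L=e+s$ and $\dim L'=e$, there are $q^{s\dim R}$ choices of $(f,f')$, each with $q^{e(e+s)-e(e\pm1)}$ choices of $f''$.

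(b) The module has $\prod_iq^{c_i^2-m_i^2}|GL_{m_i}|$ automorphisms. It carries $\prod_iq^{c_i(c_i\pm1)/2}$ pairings of the given kind, equally distributed over the $\prod_iq^{m_i(m_i\pm1)/2}$ tuples of residual forms. Apply Theorem \ref{class} and the orbit--stabilizer formula.

(c) Put $f_s(v)=|GL_s|\sum_Ev^e/|\Aut E|$. Writing $E=\cO^{s-j}\oplus E'(-1)$ gives $f_s(v)=\sum_j\gb sj_zv^jf_j(z^{s-j}v)$. This determines $f_s$. The solution is $1/(v;z)_s$, because $\sum_j\gb sj_zv^j(v;z)_{s-j}=1$.
\end{proof}

For the rest of this section $q$ is odd, with quadratic character $\chi$. Choose $\iota\in\mathbb C$ with $\iota^2=\chi(-1)$. For a symmetric form $V$ put $\eta(V)=\iota^{\operatorname{rank}V}\chi(\det V)$, with the determinant taken modulo the radical. This invariant is multiplicative, and equals $\varepsilon$ in even rank. For $a,b\in\{0,1\}$ put
\[
M^{ab}_c(u)=\sum\frac{u^l}{|\Aut|}\prod_{i\ \rm odd}\eta(V_i)^a\prod_{i\ \rm even}\eta(V_i)^b,\qquad l=\sum_iim_i,
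\]
where the sum runs over the $P$-primary pairs with $c_1=c$.

\begin{lemma}\label{table}
The series $M_c^{ab}$ are as follows.
\[
\begin{array}{c|c|c}
ab&c=2j&c=2j+1\\\hline
00&(1-z^{2j}u)\,b_j(zu^2)/(1-u)&z^{2j}u\,b_j(zu^2)/(1-u)\\
11&z^jb_j(zu^2)&0\\
10&z^{2j}b_j(u^2)&z^{2j}u^2\,b_j(z^2u^2)/(1-u^2)\\
01&z^jb_j(u^2)&z^ju\,b_j(z^2u^2)/(1-u^2)
\end{array}
\]
Moreover $\sum_cM_c^{00}=1/((1-u)(zu^2;z^2)_\infty)$ and $\sum_cM_c^{10}=1/(u^2;z^2)_\infty$.
\end{lemma}
\begin{proof}
Let $o^a_i=q^{i(i-1)/2}\sum\eta(V)^a/|\Aut V|$, summed over the nondegenerate forms of dimension $i$. The orders of the orthogonal groups give $o^0_{2j}=o^0_{2j+1}=1/\an j$, $o^1_{2j}=z^j/\an j$ and $o^1_{2j+1}=0$. Delete $V_1$ and lower the other indices by one. By Lemma \ref{aut}(b),
\[
M^{ab}_c=u^cz^{c(c-1)/2}\sum_{c'\le c}o^a_{c-c'}M^{ba}_{c'},\qquad M_0^{ab}=1 .
\]
These equations have a unique solution in power series, so it suffices to substitute the table. For $a=1$ they become \eqref{I1}, with $x=zu^2$, $u^2$ or $z^2u^2$. For $a=0$, group the terms with the same value of $\lfloor(c-c')/2\rfloor$. The entries of the table satisfy
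\begin{gather*}
M^{00}_{2j}+M^{00}_{2j+1}=\frac{b_j(zu^2)}{1-u},\qquad M^{10}_{2j}+M^{10}_{2j+1}=\frac{b_j(z^2u^2)}{1-u^2},\\
M^{10}_{2j-1}+M^{10}_{2j}=b_j(u^2).
\end{gather*}
So \eqref{I1} gives the equations for $M^{00}_{2j+1}$, $M^{01}_{2j+1}$ and $M^{01}_{2j}$, and also the two totals. The equation for $M^{00}_{2j}$ follows from \eqref{I1} and \eqref{I2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for odd $q$]
A Kronecker block raises every $c(Q_\lambda)$ by one and leaves $\varepsilon(Q_\lambda)$ unchanged. By Lemma \ref{aut}, $F=\sum_sK_s(t)F_s(z^st)$, where $F_s(u)$ is defined like $F$, but with regular pairs only and with the indices of $\alpha,\beta$ raised by $s$. To compute $F_s$, we replace the product of the $\varepsilon$-factors by $\prod_{\lambda\in S}\eta(Q_\lambda)$, and keep the terms in which all coranks at $S\cup T$ have the parity of the dimension.

Diagonalize a $P$-primary part, and regard $P$ as a binary form. At $\lambda\ne P$, a cyclic summand of even length is hyperbolic. One of odd length is hyperbolic apart from a trace form on the residue field. Up to squares and a constant depending on $P$, the determinant of that form is $P(\lambda)$ times the norm of the diagonal entry. So, for a suitable choice of $\iota$ for the residue field,
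\[
\eta(Q_\lambda)=\chi(P(\lambda))^l\prod_{i\ \rm odd}\eta(V_i).
\]
At $\lambda=P$ the corank is $c_1$ and every length drops by one, so $\eta(Q_P)=\prod_{i\ \rm even}(\pm1)^{m_i}\eta(V_i)$. This sign is immaterial, since $o^1_i=0$ for odd $i$. Thus the local sum at $P$ is $M^{ab}_c(\sigma_Pu^{\deg P})$, where $a\equiv|S\setminus P|\pmod2$, $b=\one_{P\in S}$ and
\[
\sigma_P=\chi(-1)^{\lfloor|S\setminus P|/2\rfloor\deg P}\prod_{\lambda\in S\setminus P}\chi(P(\lambda)).
\]

Let $|S|$ be even. We use row $11$ on $S$ and row $00$ elsewhere. Taking $1/(zu^2;z^2)_\infty$ out of each local factor gives $1/(u^2;z)_\infty$, by \eqref{I3}. In even dimension the powers of $\chi(-1)$ cancel, so we omit them from $\sigma_P$. What remains is the even part of
\[
\cB_s^{|S|}\prod_{\lambda\in T}\frac{\cA_s-\sigma_\lambda u\,\cA'_s}{1-\sigma_\lambda u}\prod_{P\notin S\cup T}\frac1{1-\sigma_Pu^{\deg P}}\qquad(x=zu^2).
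\]
Since $\delta_\lambda=\chi((h^2-4f)(\lambda))$, unique factorization of $h^2-4f$ shows that this is the first term of \eqref{Fe}. Odd dimensions require $S=\emptyset$, and the second column of row $00$ gives the second term.

Let $|S|$ be odd. We use row $01$ on $S$ and row $10$ elsewhere. Taking $1/(u^2;z^2)_\infty$ out of each local factor gives $1/(qu^2;z)_\infty$. The first column gives the first term of \eqref{Fo}. The second column gives the second term multiplied by $\prod_{\lambda\in S}\sigma_\lambda$. This product is $1$, because $\ell_\lambda(\mu)=-\ell_\mu(\lambda)$.
\end{proof}

\section{The case of characteristic two}\label{even}

It remains to prove Proposition \ref{key} for even $q$. Let $\psi(x)=(-1)^{\operatorname{Tr}x}$, so that $\psi(x^2)=\psi(x)$. We have $\sum_x\psi(Q(x))=\varepsilon(Q)q^{(\nu+c(Q))/2}$, so $\varepsilon$ is multiplicative. A polar pair of dimension $\nu$ comes from $q^{2\nu}$ pairs of quadratic forms. Let $\mathbb E$ be the average over these pairs of $\prod_\lambda\varepsilon(Q_\lambda)^{n_\lambda}$, where $n_P$ is $1$ on $S$, $2$ on $T$ and $0$ elsewhere. This average is multiplicative in orthogonal sums.

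List the points of $S$ once and those of $T$ twice, as $\lambda_1,\dots,\lambda_N$. Let $C$ be the matrix with rows $(\sqrt{a_{\lambda_i}},\sqrt{b_{\lambda_i}})$, and put
\[
\cM=\begin{pmatrix}\diag(\ell_{\lambda_i})&C\\C^{\mathsf T}&0\end{pmatrix}:\cO(-1)^N\oplus\cO^2\longrightarrow\cO^N\oplus\cO(-1)^2,\qquad\cK=\ker\cM .
\]
Projection embeds $\cK$ in $\cO^2$. For even $|S|$, let $\omega$ be the differential on $\PP^1$ with simple poles of residue $1$ on $S$ and no other poles. Put $J_P=(\ord_P\omega+n_P)/2$, which is $\infty$ if $S=\emptyset$.

\begin{lemma}\label{smith}
Over $\cO_P$, with uniformizer $\varpi$, the matrix $\cM$ is equivalent to $\diag(1,\dots,1,0)$ for odd $|S|$, and to $\diag(1,\dots,1,\varpi^{J_P},\varpi^{J_P})$ for even $|S|$. Consequently $\cK=\cO(-(N-1)/2)$ for odd $|S|$, and $\cK=0$ for even $|S|>0$. For $S=\emptyset$, the bundle $\cK$ has rank $2$ and degree $-|T|$, and $H^0(\cK(e))$ is in bijection with the binary forms of degree $2e+1$ vanishing on $T$.
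\end{lemma}
\begin{proof}
After a change of basis, $\tau$ is regular at $P$, and $\ell_P=X_1$ if $P$ is rational. Put $n'=|S\setminus P|$ and
\[
\begin{pmatrix}p&p'\\p'&w\end{pmatrix}=\sum_{\lambda\in S\setminus P}\frac1{a_\lambda+b_\lambda\tau}\begin{pmatrix}a_\lambda&\sqrt{a_\lambda b_\lambda}\\\sqrt{a_\lambda b_\lambda}&b_\lambda\end{pmatrix}.
\]
Then $p=n'+\tau w$ and $p'^2=w(1+\tau w)$, so the determinant is $(n'+1)w$. Eliminate the variables with $\lambda_i\ne P$; the contributions from $T$ cancel in pairs. If $n_P=2$, make two more eliminations, using the entries $1$ of $C$ and $C^{\mathsf T}$. For $n_P=0,1,2$ we are left with
\[
\begin{pmatrix}p&p'\\p'&w\end{pmatrix},\qquad
\begin{pmatrix}\tau&0&1\\0&p&p'\\1&p'&w\end{pmatrix},\qquad
\begin{pmatrix}p&\tau p'\\\tau p'&\tau^2w\end{pmatrix}.
\]
The middle matrix has determinant $n'(1+\tau w)$ and the unit minor $1+\tau w$, which settles the case $P\in S$. For odd $|S|$ the other two have determinant $0$ and a unit entry. For even $|S|$ and $P\notin S$ we have $\omega=w\,d\tau$. Their determinants then have order $2J_P$, and the least order of an entry is $J_P$.

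This also gives the rank $i$ of $\cK$. If $i>0$, the symmetric map $\cM$ has constant rank, so its cokernel is $\cK^\vee(-1)$. Comparing degrees gives $2\deg\cK=2-i-N$. For $S=\emptyset$, a section of $\cK(e)$ is a pair $(\sigma_1,\sigma_2)$ of forms of degree $e$ such that $\ell_\lambda$ divides $\sqrt{a_\lambda}\sigma_1+\sqrt{b_\lambda}\sigma_2$ for all $\lambda\in T$. The bijection sends it to $X_1\sigma_1^2+X_0\sigma_2^2$.
\end{proof}

A primary alternating pair has underlying module $M\oplus M$. It is described like a Kronecker block, with $L^*=L'=M$. We write $M[P^J]$ for the submodule killed by $P^J$.

\begin{lemma}\label{avg}
For the Kronecker block of index $e$ we have $\mathbb E=z^{2e+2}|H^0(\cK(e))|$. For a $P$-primary pair, $|M[P]|^{n_P}\,\mathbb E$ equals $1/|M|$ for odd $|S|$, and $|M[P^{J_P}]|^2/|M|^2$ for even $|S|$.
\end{lemma}
\begin{proof}
In both cases the quadratic forms are $Q_\lambda(x,y)=x(\ell_\lambda y)+x(\sigma_\lambda)^2+\sigma'_\lambda(y)^2$. Here $\sigma_\lambda=\sqrt{a_\lambda}\sigma_1+\sqrt{b_\lambda}\sigma_2$ with arbitrary $\sigma_1,\sigma_2\in L^*$, and $\sigma'_\lambda\in L'^*$ is formed likewise. The Gauss sum of $Q_\lambda$ is $|L|\sum\psi(\sigma'_\lambda(y))$, summed over the $y$ with $\ell_\lambda y=\sigma_\lambda$. So the average of the product of the $N$ Gauss sums is $|L|^{N-2}$ times the size of the kernel of $\cM$ on $(L')^N\oplus(L^*)^2$. Each Gauss sum equals $\varepsilon(Q_\lambda)|L|$ for a block, and $\varepsilon(Q_\lambda)|L|\,|M[\lambda]|$ for a primary pair. Now apply Lemma \ref{smith}.
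\end{proof}

Let $F^\circ_s(u)$ be defined like $F$, but with regular polar pairs only and with the indices of $\alpha,\beta$ raised by $s$.

\begin{lemma}\label{reg}
For odd $|S|$, the series $(qu^2;z)_\infty F^\circ_s$ is the first term of \eqref{Fo}. For even $|S|$, the series $(u^2;z)_\infty F^\circ_s$ is the part of the sum in \eqref{Fe} with $h\ne0$. For $S=\emptyset$ we also have $F^\circ_s=\cA'_s(qu^2)^{|T|}/(q^2u^2;z)_\infty$.
\end{lemma}
\begin{proof}
Let $j_i$ be the number of cyclic summands of $M$ of length at least $i$, so that the corank at a rational $P$ is $2j_1$. By Lemma \ref{aut}(b), and since $|Sp_{2j}|=q^{j(2j+1)}\an j$, the pair $M\oplus M$ with its $|M|^4$ refinements contributes
\[
\mathbb E\,\prod_i\frac{(qu^2)^{j_i}z^{2j_i(j_i-1)}}{\an{j_i-j_{i+1}}}.
\]
By Lemma \ref{avg}, $\mathbb E=z^{n_Pj_1}\prod_iz^{j_i}$ for odd $|S|$, and $\mathbb E=z^{n_Pj_1}\prod_{i>J_P}z^{2j_i}$ for even $|S|$. By \eqref{I1}, the sum over all $M$ with $j_1=j$ is $z^{n_Pj}b_j(u^2)$ for odd $|S|$, and $z^{n_Pj}b_j(qu^2)$ for $S=\emptyset$. With \eqref{I3}, this proves the first and last claims.

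For even $|S|$ the sum is $z^{n_Pj}b_j^{[J_P]}$, where $b_j^{[0]}=b_j=b_j(zu^2)$ and
\[
b_j^{[J+1]}=(qu^2)^jz^{2j(j-1)}\sum_{i\le j}b_i^{[J]}/\an{j-i}.
\]
The case $J=\infty$ is the $u$-adic limit. Put $\Xi_J=\sum_{i=1}^J(qu^2)^i$ and $b'_j=(1-z^{2j})b_j+z^{2j-2}b_{j-1}$. We claim that
\[
b_j^{[J]}=b_j+\Xi_Jb'_j,\qquad z^{2j}b_j^{[J+1]}=\bigl(1+(1-z^{2j})\Xi_J\bigr)b_j .
\]
The first formula holds for $J=0$, and implies the second by \eqref{I1} and \eqref{I2}. The second implies the first for $J+1$, because $(1-z^{2j})b_j=qu^2z^{2j}b'_j$.

Take $1/(zu^2;z^2)_\infty$ out of each local factor. There remain $\cB_s$ on $S$, $\cA_s+\Xi_J(\cA_s-\cA'_s)$ on $T$, and $1+\Xi_J$ elsewhere, where $x=zu^2$ and $J=\frac12\ord_P\omega$. Hence
\begin{equation}\label{div}
(u^2;z)_\infty F^\circ_s=\cB_s^{|S|}\sum_D(qu^2)^{\deg D}\prod_{\lambda\in T}(\cA_s-\one_{\lambda\in D}\cA'_s),
\end{equation}
where $D$ runs over the effective divisors disjoint from $S$ such that $\omega$ vanishes on $2D$.

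Now fix $h\ne0$ of degree $g$ in \eqref{Fe}. We have $\delta_\lambda=0$ if $h(\lambda)=0$, and $\delta_\lambda=\psi((f/h^2)(\lambda))$ otherwise. So we may assume that $h$ has no zero on $S$. The sum of $\prod_S\delta_\lambda$ over $f$ is $q^{2g+1}$ if the functional $f\mapsto\sum_{\lambda\in S}\Res_\lambda(\omega f/h^2)$ is zero, and is $0$ otherwise. By Serre duality, the functional is zero exactly when some differential with the same polar parts as $\omega$ vanishes on $2\operatorname{div}h$. On $\PP^1$ that differential must be $\omega$. This gives \eqref{div}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for even $q$]
Lemmas \ref{aut}(a) and \ref{avg} give
\[
F=\sum_sF^\circ_s(z^st)\;t^s\sum_E(z^{s-1}t^2)^e\,\frac{|\Hom(E,\cK)|}{|\Aut E|}.
\]
Sort the maps $E\to\cK$ by their image $I$, of rank $i$ and degree $-g$, and by the class of their kernel $E'$, of rank $s'$ and degree $-e'$. As $I\subset\cO^2$, the bundle $E$ has no summand of positive degree if and only if $E'$ has none. Counting extensions and using Riemann--Roch, the total weight $\sum1/|\Aut E|$ of these maps is
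\[
\frac{|\Ext^1(I,E')|}{|\Hom(I,E')|\,|\Aut E'|}=\frac{z^{is'+gs'-ie'}}{|\Aut E'|}.
\]
Sum over $E'$ by Lemma \ref{aut}(c), and rename $s'$ as $s$. We get $F=\sum_sK_s(t)F_s(z^st)$, with
\[
F_s(u)=\sum_{I\subset\cK}u^i(z^{i-1}u^2)^g\,F^\circ_{s+i}(z^iu).
\]
We evaluate this with Lemmas \ref{smith} and \ref{reg}.

If $|S|$ is even and positive, only $I=0$ occurs. The pairs with $h=0$ contribute nothing to \eqref{Fe}, so that formula holds.

If $|S|$ is odd, the subsheaves of rank one contribute $u^N\zeta(u^2)F^\circ_{s+1}(zu)$. As $\zeta(u^2)/(zu^2;z)_\infty=1/(qu^2;z)_\infty$, this gives the second term of \eqref{Fo}.

If $S=\emptyset$, the subsheaves of rank one contribute $(u^{|T|}\zeta(u))_{\rm odd}\,F^\circ_{s+1}(zu)$, which gives the last term of \eqref{Fe}. The subsheaves of rank two are counted, according to colength, by $\zeta(v)\zeta(qv)$. They therefore contribute
\[
u^2(zu^2)^{|T|}\zeta(zu^2)\zeta(u^2)F^\circ_{s+2}(z^2u)=\frac{u^2\zeta(u^2)}{(u^2;z)_\infty}\bigl(zu^2\cA'_{s+2}(z^3u^2)\bigr)^{|T|}.
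\]
From $(1-z^{2j+2})\pi_{j+1}(x)=xz^{2j}\pi_j(z^2x)$ we get $zu^2\cA'_{s+2}(z^3u^2)=\cA_s(zu^2)-\cA'_s(zu^2)$. Also
\[
u^2\zeta(u^2)=\sum_gu^{2g}\,\frac{q^{2g+1}-q^{g+1}}{(q-1)q^{g+1}}.
\]
So this contribution is exactly that of the pairs $(0,f)$, with $f$ not a square, in \eqref{Fe}.
\end{proof}

\end{document}
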